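\documentclass[DIV=13]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\len}{len}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\eps}{\varepsilon}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\title{A short construction of bounded limit cycles of polynomial foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

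\begin{abstract}
Goncharuk and Kudryashov showed that a generic polynomial foliation of $\CC^2$ has infinitely many homologically independent limit cycles which lie in one ball and meet a cross-section densely. We give a shorter, self-contained proof. It uses no Fatou coordinates, does not require the cycles to be simple, and works whenever the monodromy group at infinity is unsolvable.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $P$ and $Q$ be coprime polynomials of degree at most $n$. The complex trajectories of
\begin{equation}\label{eq:vf}
\dot x=P(x,y),\qquad \dot y=Q(x,y)
\end{equation}
form a singular foliation of $\CC^2$. The space $\cA_n$ of these foliations is Zariski open in the projective space of pairs $(P,Q)$.

\begin{definition}
A \emph{limit cycle} is a free homotopy class of loops on a leaf whose holonomy is not the identity. Its \emph{multiplier} is the derivative of the holonomy. Limit cycles are \emph{homologically independent} if those lying on any one leaf $L$ have linearly independent classes in $H_1(L)$.
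\end{definition}

Infinitely many homologically independent limit cycles were found by Ilyashenko \cite{Il78} for almost every foliation. Shcherbakov, Rosales-Gonz\'alez and Ortiz-Bobadilla \cite{SRO98} found them for an open dense subset of $\cA_n$, $n\geqslant3$. Goncharuk and Kudryashov strengthened both results.

\begin{theorem*}[\cite{GK15}]
Let $n\geqslant2$. There are a set $\cA_n^{LC1}\subset\cA_n$ of full measure and a set $\cA_n^{LC2}\subset\cA_n$, complementary to a proper real analytic subset, such that every foliation in either set has an infinite sequence of limit cycles $[\gamma_j]$ with these properties:
\begin{itemize}
\item[a)] they are homologically independent;
\item[b)] their multipliers converge to zero;
\item[c)] all the loops $\gamma_j$ lie in one ball of $\CC^2$;
\item[d)] the union of the $\gamma_j$ meets some cross-section in a dense subset.
\end{itemize}
\end{theorem*}

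The same authors later found a short construction of independent cycles from a returning separatrix of a complex hyperbolic singular point \cite{GK17}. That construction does not give~d).

We prove the whole theorem in a slightly stronger form. Let $\cA_n'$ be the set of foliations with $n+1$ distinct singular points on the infinite line (see Section~\ref{sec:infinity}). Let $\cA_n^D\subset\cA_n'$ consist of those whose monodromy group at infinity is non-commutative and has multipliers dense in $\CC^*$. Let $\cA_n^U\subset\cA_n'$ consist of those for which this group is unsolvable.

\begin{maintheorem*}
Let $n\geqslant2$. The set $\cA_n^D$ has full measure, and $\cA_n^U$ includes the complement of a proper real algebraic subset of $\cA_n$. Every foliation in $\cA_n^D\cup\cA_n^U$ has an infinite sequence of limit cycles with properties a)--d).
\end{maintheorem*}

This also covers the explicit sets of \cite{GK15}. The definition of $\cA_n^{LC1}$ asks for two non-commuting monodromy maps whose multipliers generate a dense subgroup of $\CC^*$. The definition of $\cA_n^{LC2}$ asks, among other things, for two non-commuting parabolic monodromy maps. Hence $\cA_n^{LC1}\subset\cA_n^D$ and, by Section~\ref{sec:unsolvable}, $\cA_n^{LC2}\subset\cA_n^U$.

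We keep three ideas of \cite{GK15}: the cycles come from finitely many contractions whose images cover a disc, two contractions with disjoint images let one avoid a finite set, and multipliers detect homology classes. Two changes remove the technical part of that paper.

First, the cycles of \cite{GK15} have to be simple. This forces one to estimate the derivatives of all compositions made of the beginning of one contraction and the end of another. We use an inequality between multiplier and length which allows self-intersections (Lemma~\ref{lem:homology}), so any covering family of contractions will do.

Second, we find such a family by zooming in at the fixed point of the monodromy group. In the limit, iterates of a parabolic germ become the flow of a monomial vector field, and it remains to compute a $3\times3$ determinant. No normal forms are needed. Rescaling a germ to its linear part goes back to \cite{Il78}. Obtaining flows as limits of elements of a pseudogroup, and hyperbolic fixed points from these flows, is also a known method, see \cite{N94,BLL97,LR03}. We use none of the theorems of these papers.

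\section{Preliminaries}

\subsection{Extension to infinity}\label{sec:infinity}

In the chart $u=1/x$, $v=y/x$, the foliation \eqref{eq:vf} is given by
\begin{equation}\label{eq:uv}
\frac{du}{dv}=\frac{u\widetilde P}{v\widetilde P-\widetilde Q}=\sum_{m\geqslant0}K_m(v)u^{m+1},
\end{equation}
where $\widetilde P=u^nP(1/u,v/u)$ and $\widetilde Q=u^nQ(1/u,v/u)$. Put $h(v)=v\widetilde P(0,v)-\widetilde Q(0,v)$. By definition, $\cF\in\cA_n'$ if $h$ has degree $n+1$ and distinct roots $a_1,\dots,a_{n+1}$. In this case
\[
K_0(v)=\frac{\widetilde P(0,v)}{h(v)}=\sum_j\frac{\lambda_j}{v-a_j},\qquad \sum_j\lambda_j=1.
\]
If $h$ is normalized to be monic, the $a_j$ and $\lambda_j$ determine the terms of degree $n$ in $P$ and $Q$. So the $a_j$, the numbers $\lambda_1,\dots,\lambda_n$ and the lower coefficients of $P,Q$ are local coordinates on $\cA_n'$. Any distinct $a_j$ and non-zero $\lambda_j$ with sum $1$ occur, with arbitrary lower coefficients.

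In $\CC\setminus\{a_1,\dots,a_{n+1}\}$ choose a base point $O$ and standard generators $\omega_j$ of the fundamental group: simple polygonal loops around the $a_j$ which meet only at $O$. On the line $v=O$ we write $z$ for the coordinate $u$. Let $S$ be an open disc centered at $z=0$, so small that every $\omega_j^{\pm1}$ lifts to a solution of \eqref{eq:uv} from every point of $\overline S$. The endpoints of the lifts define injective holomorphic maps $\bM_j^{\pm1}\colon S\to\CC$. They fix $0$, and $\mu_j=\bM_j'(0)=e^{2\pi i\lambda_j}$. Their germs at $0$ generate the \emph{monodromy group} $G$. Its \emph{multipliers} are the numbers $g'(0)$, $g\in G$.

\subsection{Words and paths}\label{sec:paths}

An \emph{edge} is a lift of some $\omega_j^{\pm1}$ with both endpoints in $S\setminus\{0\}$. These endpoints are its \emph{vertices}. By uniqueness of solutions, edges lie in $\CC^2$, and two edges either coincide up to orientation or meet at most at vertices. Edges are polygonal in the leafwise coordinate $v$, so finitely many edges on a leaf form a subcomplex of a triangulation of this leaf. A \emph{path} $c$ is a finite concatenation of edges, and $\len(c)$ is their number.

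A \emph{word} is a composition of the maps $\bM_j^{\pm1}$, with a fixed decomposition. It is defined at $z\in S$ if all successive images of $z$ lie in $S$. Every word $g$ is defined near $0$, and determines a path from each point $z\ne0$ of its domain. If $g(z)=z$, this path is closed and has multiplier $g'(z)$.

For a loop $c$ on a leaf $L$, let $\chi(c)$ be the logarithm of the modulus of its multiplier. By the chain rule, $\chi$ is a homomorphism $\pi_1(L)\to\RR$. Hence it defines a homomorphism
\[
\chi\colon H_1(L)\to\RR.
\]
A closed path with $\chi(c)\ne0$ is called \emph{hyperbolic}. It represents a limit cycle.

\subsection{Unsolvability of the monodromy group}\label{sec:unsolvable}

A germ $f$ fixing $0$ is \emph{parabolic} if $f'(0)=1$. It has \emph{order} $p$ if $f(z)=z+az^{p+1}+\dots$ with $a\ne0$. If also $g(z)=z+bz^{q+1}+\dots$, then comparing $f\circ g$ with $g\circ f$ gives the standard formula
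\begin{equation}\label{eq:comm}
[f,g](z)=(f\circ g\circ f^{-1}\circ g^{-1})(z)=z+(p-q)ab\,z^{p+q+1}+\dots
\end{equation}
For a group of germs, the following are therefore equivalent:
\begin{itemize}
\item[(i)] it is unsolvable;
\item[(ii)] it contains two non-commuting parabolic germs;
\item[(iii)] it contains parabolic germs of two different orders.
\end{itemize}
Indeed, (i) implies (ii) because commutators are parabolic. Next, (ii) implies (iii) because $[f,g]$ has higher order than $f$. Finally, (iii) passes to the commutator subgroup, which contains $[f,g]$ and $[f,[f,g]]$, so it implies (i).

The next lemma is due to Shcherbakov \cite{Shch84,Shch06}, whose work is also the source of genericity in \cite{GK15}. It is needed only for the size of $\cA_n^D$ and $\cA_n^U$. We include a proof for completeness; the use of the Schwarzian derivative comes from those papers.

\begin{lemma}\label{lem:generic}
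For $n\geqslant2$, the set $\cA_n\setminus\cA_n^U$ lies in a proper real algebraic subset $\cE\subset\cA_n$.
\end{lemma}

\begin{proof}
\emph{The exceptional set.} Put $E(v)=\exp\int_O^vK_0$. For $m=1,2$ consider the equation
\begin{equation}\label{eq:R}
(RE^m)'=\kappa K_mE^m,\qquad R=r/h^m,
\end{equation}
for a constant $\kappa$ and a polynomial $r$ of degree at most $m(n+1)$. Multiplied by $h^{m+1}E^{-m}$, it is a homogeneous linear system whose coefficients are polynomials in those of $P,Q$. So the existence of a solution $(r,\kappa)\ne0$ is an algebraic condition on $\cF$.

This condition can fail. Take $\lambda_1=1/m$, $\lambda_2\notin\RR$, and choose the lower terms so that $\widetilde P$ does not depend on $u$ and $v\widetilde P-\widetilde Q=h+u^m$. Then $K_mE^m=-K_0E^m/h$ has a simple pole at $a_1$, where $RE^m$ is meromorphic. This forces $\kappa=0$, so $RE^m$ is constant. Since $E^m$ branches at $a_2$, we get $r=0$.

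Let $\cE$ be the union of these two proper algebraic sets, of $\cA_n\setminus\cA_n'$, and of the zero set of $\prod_{i,j}(\lambda_i-\bar\lambda_j)$. This product is not identically zero, and by symmetry it is a rational function of the coefficients of $P,Q$ and their conjugates. Thus $\cE$ is a proper real algebraic subset. Fix $\cF\notin\cE$; then no $\lambda_j$ is real.

\emph{Two cocycles.} For $f(z)=\mu(z+az^2+bz^3+\dots)$ put $\sigma_1(f)=a$ and $\sigma_2(f)=b-a^2$. Up to constant factors, these are $f''/f'$ and the Schwarzian derivative at $0$, so
\begin{equation}\label{eq:cocycle}
\sigma_m(f\circ g)=g'(0)^m\sigma_m(f)+\sigma_m(g).
\end{equation}
In particular, $\sigma_m$ is a homomorphism on the subgroup of parabolic germs of $G$. Suppose that it is zero. Then $\sigma_m(f\circ\bM_1)=\sigma_m(\bM_1\circ f)$ for all $f\in G$, that is,
\[
\sigma_m(f)=s\,(f'(0)^m-1),\qquad\text{where } s=\sigma_m(\bM_1)/(\mu_1^m-1).
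\]
Let $\varphi_v(z)$ be the solution of \eqref{eq:uv} equal to $z$ at $O$. Comparing powers of $z$ gives $\varphi_v'(0)=E$ and $\frac{d}{dv}\sigma_m(\varphi_v)=K_mE^m$. Continuation along a loop replaces $\varphi_v$ by $\varphi_v\circ f$ with $f\in G$. This multiplies both $\sigma_m(\varphi_v)+s$ and $E^m$ by $f'(0)^m$. So their ratio $R$ is single-valued, and $(RE^m)'=K_mE^m$.

At $a_j$, the function $K_m$ has a pole of order at most $m+1$, and $m\lambda_j\notin\mathbb Z$. Comparing Laurent series shows that $R$ has a pole of order at most $m$. At infinity, $K_m=O(1/v)$ and $E$ has a simple pole, so $R$ is bounded. Hence $R$ solves \eqref{eq:R} with $\kappa=1$, contrary to $\cF\notin\cE$.

\emph{Conclusion.} A group is not a union of two proper subgroups, so some parabolic $g\in G$ has $\sigma_1(g)\sigma_2(g)\ne0$. By \eqref{eq:cocycle}, the germ $\hat g=\bM_1^{-1}\circ g\circ\bM_1$ has $\sigma_m(\hat g)=\mu_1^m\sigma_m(g)$. Expanding to order four,
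\[
g\circ\hat g-\hat g\circ g=\bigl(\sigma_1(\hat g)\sigma_2(g)-\sigma_1(g)\sigma_2(\hat g)\bigr)z^4+\dots
=(\mu_1-\mu_1^2)\sigma_1(g)\sigma_2(g)z^4+\dots\ne0.
\]
Thus $G$ satisfies (ii).
\end{proof}

\begin{corollary*}
For $n\geqslant 2$, the set $\cA_n^D$ has full measure.
\end{corollary*}

\begin{proof}
Outside $\cE$ the group $G$ is non-commutative. By Kronecker's theorem, $1,\lambda_1,\lambda_2$ generate a dense subgroup of $\CC$ for almost all $(\lambda_1,\lambda_2)$. Then $\mu_1,\mu_2$ generate a dense subgroup of $\CC^*$.
\end{proof}

\section{Plan of the proof of Main Theorem}

It remains to construct the cycles for $\cF\in\cA_n^D\cup\cA_n^U$. As in \cite{GK15}, there are two steps.

\subsection{Step 1: contracting maps}

\begin{definition}
A \emph{covering system} consists of closed round discs $\Delta^-\subset\Delta^+\subset S\setminus\{0\}$ and finitely many words $f_i$, defined on $\Delta^+$, with the following properties.
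\begin{description}
\item[Inclusion:] $f_i(\Delta^+)\subset\Int\Delta^+$.
\item[Contraction:] $|f_i'|<1$ on $\Delta^+$.
\item[Covering:] the sets $f_i(\Int\Delta^-)$ cover $\Delta^-$.
\end{description}
\end{definition}

Unlike in \cite{GK15}, nothing is required of the subwords of $f_i$. By the Cauchy estimates and Rouch\'e's theorem, the three properties persist when injective holomorphic maps $f_i$ are slightly perturbed in a neighborhood of $\Delta^+$. So it is enough to check them for limits of rescaled words. We do this in Section~\ref{sec:maps}.

\subsection{Step 2: limit cycles}

In Section~\ref{sec:cycles} we show that any covering system yields a)--d). Fixed points of compositions of the $f_i$ give closed paths $c$ for which $|\chi(c)|/\len(c)$ is bounded away from zero. These paths can be chosen to avoid the cycles already constructed, as well as all short hyperbolic closed paths. If such a path depended homologically on the earlier cycles, the same ratio would have to be small.

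\section{Construction of contracting maps}\label{sec:maps}

\subsection{Rescaling}

For a word $g$ and $\eps>0$ put $g_\eps(z)=g(\eps z)/\eps$.

\begin{definition}
A holomorphic map $\varphi$ is \emph{approximable} if, for each compact subset $Y$ of its domain and each $\eta>0$, the following holds for all sufficiently small $\eps$: some word $g$, which may depend on $\eps$, is defined on $\eps Y$ and satisfies $|g_\eps-\varphi|<\eta$ on $Y$. A vector field $X$ is \emph{approximable} if all its flow maps $X^t$, $t\in\RR$, are.
\end{definition}

Compositions of approximable maps are approximable, and so are real multiples of approximable fields.

\begin{lemma}\label{lem:euler}
If $G$ contains a germ $g(z)=z+az^{p+1}+\dots$ of order $p$, then $X=az^{p+1}\partial_z$ is approximable.
\end{lemma}

\begin{proof}
This is the convergence of Euler's method with step $\tau=\eps^p$. Replacing $g$ by $g^{-1}$ changes the sign of $X$, so let $t>0$. Let $Y$ be a compact subset of the domain of $X^t$. Choose $R$ so that $|X^s|\leqslant R-1$ on $Y$ for $0\leqslant s\leqslant t$, and represent $g$ by a word.

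On the disc $|z|\leqslant R$, both $g_\eps(z)$ and $X^\tau(z)$ equal $z+\tau az^{p+1}+O(\eps\tau)$, and $g_\eps'=1+O(\tau)$. So the errors $e_k=\max_Y|g_\eps^k-X^{k\tau}|$ satisfy
\[
e_0=0,\qquad e_{k+1}\leqslant(1+C\tau)e_k+C\eps\tau
\]
as long as $e_k\leqslant1$ and $(k+1)\tau\leqslant t$, with $C$ independent of $\eps$. Hence $e_k+\eps\leqslant(1+C\tau)^k\eps\leqslant e^{Ct}\eps$. For small $\eps$ the induction runs up to $k=\lfloor t/\tau\rfloor$. For this $k$, the word $g^k$ is defined on $\eps Y$, and $g_\eps^k\to X^t$ uniformly on $Y$ as $\eps\to0$.
\end{proof}

Given a point $z_0$ of the unit circle and a monomial field $X=az^{p+1}\partial_z$, $p\geqslant0$, put
\[
\nu(X)=\bigl(az_0^p,\ p\Re(az_0^p)\bigr)\in\CC\times\RR.
\]

\begin{lemma}\label{lem:three}
Let $X_1,X_2,X_3$ be approximable monomial fields. If the vectors $\nu(X_k)$ are linearly independent over $\RR$ for some $z_0$, then a covering system exists.
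\end{lemma}

\begin{proof}
For small $t\in\RR^3$, the map $\Phi_t=X_1^{t_1}\circ X_2^{t_2}\circ X_3^{t_3}$ is injective and approximable on $|z|<2$. Put
\[
J(t)=\left(\frac{\Phi_t(z_0)}{z_0},\ \log\left|\frac{\Phi_t'(z_0)}{\Phi_t(z_0)}\right|\right)\in\CC\times\RR.
\]
Then $J(0)=(1,0)$ and $\partial J/\partial t_k(0)=\nu(X_k)$, so $J$ is a diffeomorphism near $0$. Take a small $t^*$ with $J(t^*)=(1,-\eta)$, $\eta>0$. Then $z_0$ is an attracting fixed point of $\Phi_{t^*}$. Hence there is a small closed disc $\Delta^+\not\ni0$ centered at $z_0$ on which $\Phi_t$ satisfies inclusion and contraction for all $t$ in a neighborhood $T$ of $t^*$.

Since $J$ is open, the points $\Phi_t(z_0)$, $t\in T$, cover a closed disc $\Delta^-\subset\Delta^+$ centered at $z_0$. The open sets $\Phi_t(\Int\Delta^-)$, $t\in T$, therefore cover $\Delta^-$. A finite subcover gives finitely many maps with all three properties. Approximate them in a neighborhood of $\Delta^+$ by maps $(f_i)_\eps$ with a common small $\eps$. The words $f_i$ and the discs $\eps\Delta^\pm$ form a covering system.
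\end{proof}

\subsection{Multiplicative density}

Let $\cF\in\cA_n^D$. For a fixed word $g$, we have $g_\eps(z)\to g'(0)z$ uniformly on compact sets. The multipliers are dense, so all maps $z\mapsto\mu z$, $\mu\in\CC^*$, are approximable. Hence so are the fields $z\partial_z$ and $iz\partial_z$. Lemma~\ref{lem:euler}, applied to a non-trivial commutator, gives a third field $az^{p+1}\partial_z$ with $p\geqslant1$, $a\ne0$. The vectors
\[
(1,0),\qquad (i,0),\qquad \bigl(az_0^p,\ p\Re(az_0^p)\bigr)
\]
are independent whenever $\Re(az_0^p)\ne0$. So Lemma~\ref{lem:three} applies.

\subsection{Unsolvable monodromy group}

Let $\cF\in\cA_n^U$. Then $G$ contains parabolic germs of orders $p\ne q$. Apply Lemma~\ref{lem:euler} to them and to their commutator \eqref{eq:comm}. After multiplication by real constants, we get approximable fields
\[
az^{p+1}\partial_z,\qquad bz^{q+1}\partial_z,\qquad ab\,z^{p+q+1}\partial_z,\qquad |a|=|b|=1.
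\]
For $z_0=e^{i\theta}$ put $\alpha=\arg a+p\theta$ and $\beta=\arg b+q\theta$. The determinant of the three vectors $\nu$ is
\[
\begin{vmatrix}
\cos\alpha&\sin\alpha&p\cos\alpha\\
\cos\beta&\sin\beta&q\cos\beta\\
\cos(\alpha+\beta)&\sin(\alpha+\beta)&(p+q)\cos(\alpha+\beta)
\end{vmatrix}
=\frac{p\sin2\beta-q\sin2\alpha}{2}.
\]
The two terms have different frequencies in $\theta$, so the determinant is non-zero for some $\theta$. Again Lemma~\ref{lem:three} applies.

\section{Construction of limit cycles}\label{sec:cycles}

Fix a covering system. Let $\rho<1$ be the maximum of all $|f_i'|$ on $\Delta^+$. Let $\Lambda$ be the largest number of letters in a word $f_i$, and put $\delta=|\log\rho|/\Lambda$. Let $K$ be the set of vertices of the paths that the words $f_i$ determine from points of $\Delta^+$. It is a compact subset of $S\setminus\{0\}$.

We need three lemmas. The first combines versions of Lemmas 5 and 10 of \cite{GK15}.

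\begin{lemma}\label{lem:avoid}
Let $U\subset\Delta^-$ be open and non-empty, and let $\Sigma\subset S$ be finite. Then some closed path $c$ with vertices in $K\setminus\Sigma$ meets $U$ and satisfies $\chi(c)\leqslant-\delta\len(c)<0$.
\end{lemma}

\begin{lemma}\label{lem:short}
For each $N$, only finitely many hyperbolic closed paths with vertices in $K$ have length at most $N$.
\end{lemma}

\begin{lemma}\label{lem:homology}
For each finite union of edges $Z$ there is a constant $C(Z)$ with the following property. Let $c$ be a closed path on a leaf $L$, and let $N\geqslant1$. Suppose that
\begin{itemize}
\item $c$ is disjoint from $Z$;
\item no hyperbolic closed path of length at most $N$ can be formed from edges of $c$;
\item a non-zero multiple of $c$ is homologous in $L$ to a $1$-cycle supported in $Z$.
\end{itemize}
Then $|\chi(c)|\leqslant C(Z)\len(c)/N$.
\end{lemma}

\begin{proof}[Proof of Main Theorem]
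The sizes of $\cA_n^D$ and $\cA_n^U$ were established in Section~\ref{sec:unsolvable}, and Section~\ref{sec:maps} provides a covering system. Let $U_1,U_2,\dots$ be non-empty open sets forming a base of the topology of $\Int\Delta^-$.

Suppose that closed paths $\gamma_1,\dots,\gamma_{j-1}$ have been chosen. Let $Z$ be their union (empty for $j=1$), and take $N>\max(j,C(Z)/\delta)$. Let $\Sigma$ consist of the vertices of $Z$ and of the finitely many paths from Lemma~\ref{lem:short}. Let $\gamma_j$ be the path given by Lemma~\ref{lem:avoid} for $U_j$ and $\Sigma$.

Since $\gamma_j$ avoids $\Sigma$, it satisfies the first two hypotheses of Lemma~\ref{lem:homology}. It violates the conclusion, because
\[
|\chi(\gamma_j)|\geqslant\delta\len(\gamma_j)>C(Z)\len(\gamma_j)/N.
\]
So no non-zero multiple of $\gamma_j$ is homologous to a combination of the earlier cycles on its leaf. This proves~a).

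The path $\gamma_j$ is hyperbolic and avoids $\Sigma$, so $\len(\gamma_j)>N>j$. Hence $\chi(\gamma_j)<-\delta j$, which proves~b). The lifts of the loops $\omega_k^{\pm1}$ from points of $K$ fill a compact subset of $\CC^2$, which gives~c). Finally, $\gamma_j$ meets $U_j$, so d) holds for the cross-section $\Int\Delta^-$.
\end{proof}

It remains to prove the lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:avoid}]
By the covering property, for each $s$ the sets $f_{i_1}\circ\dots\circ f_{i_s}(\Delta^+)$ cover $\Delta^-$. Their diameters are at most $\rho^s\diam\Delta^+$. Applying this to two points of $U$, with $s$ large, we get compositions $g_1,g_2$ of the $f_i$ such that $g_1(\Delta^+)$ and $g_2(\Delta^+)$ are disjoint subsets of $U$.

For $k\geqslant1$, let $z_k\in U$ be the fixed point of the contraction $g_1\circ g_2^k$, and let $c_k$ be the corresponding closed path. Its vertices lie in $K$. Each factor $f_i$ contributes at most $\log\rho$ to $\chi(c_k)$ and at most $\Lambda$ to $\len(c_k)$. Therefore $\chi(c_k)\leqslant-\delta\len(c_k)$.

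The set $\Pi_k=\{z_k,g_2(z_k),\dots,g_2^k(z_k)\}$ is a periodic orbit of the map equal to $g_1^{-1}$ on $g_1(\Delta^+)$ and to $g_2^{-1}$ on $g_2(\Delta^+)$. It visits $g_1(\Delta^+)$ once in $k+1$ steps, so its least period is $k+1$. Hence the sets $\Pi_k$ are pairwise disjoint. Every vertex of $c_k$ is the image of a point of $\Pi_k$ under an initial subword of $g_1$ or $g_2$. These subwords are injective and finite in number. So each point of $\Sigma$ lies on only finitely many $c_k$, and we can take $c=c_k$ with $k$ large.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
Otherwise infinitely many of these paths correspond to the same word $g$. Their starting points accumulate at some $z_*\in K$. The successive images of $z_*$ lie in the compact set $K\subset S$, so $g$ is defined near $z_*$. Its fixed points accumulate at $z_*$, hence $g$ is the identity near $z_*$. This contradicts hyperbolicity.
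\end{proof}

The last proof cuts a $2$-chain into its level sets, as in the coarea formula. It replaces a fact used in \cite{Il78,SRO98,GK15,GK17}: if disjoint simple cycles are dependent, they satisfy a relation with coefficients $0,\pm1$.

\begin{proof}[Proof of Lemma~\ref{lem:homology}]
Only finitely many $1$-cycles on leaves are combinations of edges of $Z$ with coefficients $0,\pm1$. Let $C=C(Z)\geqslant 0$ be the maximum of $|\chi|$ over them.

For an integer combination $d$ of edges, let $\|d\|$ be the sum of the absolute values of its coefficients. If $d$ is a cycle, it is a sum of closed paths of total length $\|d\|$. So the second hypothesis gives
\begin{equation}\label{eq:short}
\chi(d)=0\quad\text{for every cycle $d$ supported in $c$ with $\|d\|\leqslant N$.}
\end{equation}

Triangulate $L$ so that $c$ and $Z\cap L$ are subcomplexes, and give the triangles the complex orientation. By the third hypothesis,
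\[
kc-b=\partial W,
\]
where $k\geqslant1$, $b$ is a cycle in $Z$, and $W$ is an integer $2$-chain. Regard $W$ as a finitely supported function on the triangles. The coefficient of a side in $\partial W$ is the jump of $W$ across this side. For integers $t\ne0$ put
\[
W_t=\mathbf 1_{\{W\geqslant t\}}\quad(t>0),\qquad W_t=-\mathbf 1_{\{W\leqslant t\}}\quad(t<0).
\]
These are finite chains, almost all zero, and $W=\sum_tW_t$.

Each $W_t$ is a non-decreasing function of $W$. So across any side its jump is either $0$, or $\pm1$ with the same sign as the jump of $W$; it is $0$ where $W$ does not jump. Since $c$ and $Z$ are disjoint, it follows that
\[
\partial W_t=d_t-b_t,
\]
where $d_t$ and $b_t$ are cycles with coefficients $0,\pm1$, supported in $c$ and $Z$ respectively. Moreover, $\sum_td_t=kc$ with no cancellation, so $\sum_t\|d_t\|\leqslant k\len(c)$.

The cycles $d_t$ and $b_t$ are homologous, hence $|\chi(d_t)|=|\chi(b_t)|\leqslant C$. Together with \eqref{eq:short}, this gives $|\chi(d_t)|\leqslant C\|d_t\|/N$ for every $t$. Therefore
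\[
k|\chi(c)|\leqslant\sum_t|\chi(d_t)|\leqslant\frac CN\sum_t\|d_t\|\leqslant\frac CN\,k\len(c).\qedhere
\]
\end{proof}

\begin{note}
This section uses only the covering system and the lifts of the loops $\omega_j^{\pm1}$ from a neighborhood of $K$. Both persist when the foliation is slightly perturbed on a large ball of $\CC^2$. So, as in \cite[Corollary~6]{GK15}, properties a)--d) also hold for all nearby foliations, whether or not the infinite line remains invariant.
\end{note}

\end{document}
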